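\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\bP}{\overline{\mathbb P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\bvar}{\overline{Var}}
\DeclareMathOperator{\bCov}{\overline{Cov}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\tv}{{\textsc{tv}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
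\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Cutoff for proper colorings near the ergodicity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glauber dynamics for the proper $q$-colorings of a graph with maximum degree $\Delta$ is ergodic once $q\geq\Delta+2$, and was recently shown to mix in optimal time when $q\geq(1+\delta)\Delta$ and $\Delta$ is large. It is then expected to exhibit cutoff. The existing proofs of cutoff for spin systems rely on monotonicity, on slow volume growth or on weak interactions, and with this few colors they do not cover even a random regular graph.

We prove cutoff for $q\geq(1+\delta)\Delta$, for any fixed $\delta>0$, on all graphs of large degree whose codegrees are at most a small constant fraction of $\Delta$. This includes all graphs of large degree and girth at least 5, and the ratio between $q$ and $\Delta$ is asymptotically best possible. The mixing window is $O(1)$ from every initial coloring, and the degree may grow arbitrarily with the size of the graph.

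The result follows from a dimension-free bound on the gradient of the semigroup, which holds at every coloring. We obtain it by tracking, in $\ell^2$, the information that the neighbors of a vertex retain about its color.
\end{abstract}

\maketitle

\section{Introduction}

Sampling the proper $q$-colorings of a graph by Glauber dynamics has been a central example in the study of mixing times since the work of Jerrum~\cite{Jerrum}. On a graph with $n$ vertices and maximum degree $\Delta$ the dynamics is ergodic when $q\geq\Delta+2$. Jerrum proved rapid mixing for $q>2\Delta$, and Vigoda~\cite{Vigoda} for $q>\frac{11}6\Delta$. On graphs of large degree and girth, one-step couplings reach $q\approx1.489\Delta$~\cite{DF,Molloy,DFHV}, and a non-Markovian coupling reaches $q\geq(1+\delta)\Delta$~\cite{HV,JMV}. Very recently, Boban et al.~\cite{BCF} showed that on every graph of large degree the continuous-time dynamics with $q\geq(1+\delta)\Delta$ colors mixes in time $O(\log n)$, and Mizgerd~\cite{Mizgerd} obtained polynomial mixing for all $q\geq\Delta+2$.

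With the order of the mixing time settled, the next question is whether the \emph{cutoff phenomenon} of Aldous and Diaconis~\cite{AD} occurs, that is, whether the distance from equilibrium falls from nearly 1 to nearly 0 in a negligible fraction of that time. The product condition of Peres (see~\cite[Chapter~18]{LP}) predicts that it does, since the spectral gap is of order 1 while the mixing time diverges.

Much less is known about this question. Lubetzky and Sly~\cite{LS14} proved cutoff for colorings of boxes in $\Z^d$ when $q$ is large in terms of $d$, by an argument that needs sub-exponential growth of balls. Sly and Yang~\cite{SY} obtained an $O(1)$-window for another non-monotone system, the ferromagnetic Potts model on the torus at sufficiently high temperature. On general graphs, Pedrotti and Salez~\cite{PS} obtained an $O(1)$-window whenever the Bakry--\'Emery curvature is bounded below by a positive constant. Like a one-step coupling, this asks for an instantaneous contraction at the worst configuration, where a vertex may have only $q-\Delta$ available colors. We know of no earlier proof of cutoff for colorings with $q<2\Delta$ on a random regular graph, or on any other family of expanders.

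Here we establish cutoff, with an $O(1)$-window, all the way down to $q\geq(1+\delta)\Delta$. The only geometric assumption is that no two vertices share more than a small constant fraction of $\Delta$ neighbors.

\subsection{Results}
Let $\tmix^{(x)}(\epsilon)$ be the time at which the continuous-time heat-bath dynamics started from the coloring $x$ comes within total-variation distance $\epsilon$ of the uniform measure, and let $\tmix(\epsilon)=\max_x\tmix^{(x)}(\epsilon)$.

\begin{maintheorem}\label{thm-cutoff}
For every $\delta>0$ there are constants $K,C>0$ with the following property. Let $G$ be a graph on $n$ vertices with maximum degree $\Delta$, in which any two distinct vertices have at most $\Delta_2$ common neighbors, where $\Delta_2\geq1$. Suppose that
\begin{equation}\label{eq-assumption}
q\geq\max\{(1+\delta)\Delta\,,\,K\Delta_2\}\,.
\end{equation}
Then for every proper $q$-coloring $x$ and every $0<\epsilon<\frac12$,
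\begin{align*}
\tmix^{(x)}(\epsilon)-\tmix^{(x)}(1-\epsilon)&\leq C\log(1/\epsilon)\,,\\
\tmix(1-\epsilon)&\geq\tfrac12\log n-C\log(1/\epsilon)\,.
\end{align*}
Consequently, there is cutoff with an $O(1)$-window along any sequence of pairs $(G,q)$ that satisfy~\eqref{eq-assumption} and have $n\to\infty$.
\end{maintheorem}

One can take $\Delta_2=1$ for a graph with no 4-cycles. One can take $\Delta_2=2$ for the hypercube, for tori, and with high probability for a random regular graph of fixed degree. In all these cases~\eqref{eq-assumption} reduces to $q\geq(1+\delta)\Delta$ once $\Delta$ exceeds a constant depending on $\delta$. Since $K$ and $C$ do not depend on the degree, the theorem also covers dense graphs, such as $\cG(n,p)$ with $p$ a small constant. The factor $1+\delta$ cannot be replaced by 1: every lift of the complete graph on $\Delta+1$ vertices, whatever its girth, has a $(\Delta+1)$-coloring from which the dynamics cannot move.

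Theorem~\ref{thm-cutoff} does not identify the location of the cutoff, which lies between $\frac12\log n-O(1)$ and the $O(\log n)$ of~\cite{BCF}. We also do not know whether the assumption on the codegrees can be removed.

The main step is a pointwise bound on the gradient of the semigroup $P_t$. Write $\Gamma f(x)$ for the sum, over all vertices $v$, of the mean squared change in $f$ when $v$ is updated in the coloring $x$.

\begin{maintheorem}\label{thm-gradient}
For every $\delta>0$ there are constants $K,T\geq1$ such that, under~\eqref{eq-assumption},
\[
\Gamma(P_tf)(x)\leq \frac{2^{-\lfloor t/T\rfloor}}{T}\,\var_x f(X_t)
\]
for every function $f$, every proper coloring $x$ and every $t\geq T$.
\end{maintheorem}

To explain the proof, suppose that the colors chosen at the early updates are slightly biased. We wish to show that the bias is hard to detect a constant time later. Once a vertex is updated again its old color is lost, and all that remains of it is its effect on the neighbors, which had to avoid that color. A bias at one vertex can therefore be traded for a bias at its neighbors. The trade is governed by the conditional law of the color of a vertex given all other updates. These laws are random, but when the codegrees are small their sum over a neighborhood concentrates, and the bias then obeys a linear recursion. We measure the bias by its Fisher information. A color carried by $M$ neighbors on average is available with probability about $e^{-M}$, and after a short time about $qe^{-\Delta/q}$ colors or more are available. Each trade thus multiplies the information by at most about
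\[
\frac{\Delta\,\max_M Me^{-M}}{qe^{-\Delta/q}}=\frac\Delta q\,e^{\Delta/q-1}\,,
\]
which is less than 1 precisely when $q>\Delta$. All of this takes place over a bounded time interval, so atypical neighborhoods enter only through moments and no union bound over the graph is needed.

Several ingredients come from earlier work. The count of available colors is a local uniformity property in the sense of Dyer and Frieze~\cite{DF}. The quantity $\max_M Me^{-M}$ is familiar from the hard-core model, where Efthymiou et al.~\cite{EHSVY} compared the dynamics with belief propagation and Michelen and Perkins~\cite{MP} used the square-root potential that corresponds to Fisher information. Bounding a gradient by moving a perturbation from the initial state into the noise is the method of Hairer and Mattingly~\cite{HM}, and our short-time estimates are a computation of Bakry--\'Emery type~\cite{BE}. Pedrotti and Salez~\cite[Remark~1]{PS} proposed approaching cutoff through gradient bounds that set in only at large times. Finally, we control correlations by tracing the updates backward in time at a cost of $O(1/\Delta)$ per step, as Lubetzky and Sly~\cite{LS17} did for the Ising model, and our lower bound uses the overlap statistic from~\cite[\S5.2]{LS17}.

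\subsection*{Organization}
Section~\ref{sec-framework} introduces the conditional law of a hidden color and states two lemmas, one on these laws and one on the gradient at short times. Both theorems are derived from these lemmas in~\S\ref{sec-cutoff}. The lemmas are proved in~\S\ref{sec-local} and~\S\ref{sec-short}.

\section{Hidden colors in the Glauber dynamics}\label{sec-framework}

\subsection{Preliminaries}
Fix $\delta>0$ and put
\[
\theta=\frac1{1+\delta}\,,\qquad \ell=(1-\theta)q\,,\qquad \eta=\frac{\Delta_2}q\,.
\]
Under~\eqref{eq-assumption} all degrees are at most $\theta q$, and $1/q\leq\eta\leq1/K$. We always take $K$ large enough that $\ell\geq10$. The letter $C$ and the notation $O(\cdot)$ refer to constants that depend only on $\delta$. For $h:[q]\to\R$ we write
\[
|h|^2=\frac1q\sum_a h(a)^2\,,\qquad\mbox{so that}\qquad\max_a|h(a)|\leq\sqrt q\,|h|\,,
\]
and for $\rho:[q]\to\R$ we write $\rho(h)=\sum_a\rho(a)h(a)$, while $\rho h$ is the pointwise product.

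\subsubsection*{Glauber dynamics for colorings}
Let $\Omega$ be the set of proper $q$-colorings of $G$ and $\pi$ the uniform measure on it. For $y\in\Omega$, the \emph{list} $L_v(y)$ is the set of colors that do not appear on the neighborhood $N(v)$; it has at least $\ell$ elements. For $a\in L_v(y)$, let $y^{v,a}$ be the result of recoloring $v$ with $a$. Each vertex has a rate-one Poisson clock, and when the clock rings the vertex picks a uniform color from its list. The resulting chain $(X_t)$ is irreducible and reversible with respect to $\pi$. Its semigroup is $P_t=e^{t\cL}$, where
\[
\cL=\sum_v(Q_v-I)\,,\qquad Q_vg(y)=\avg_{a\in L_v(y)}g(y^{v,a})\,.
\]
We set $d_x(t)=\|\P_x(X_t\in\cdot)-\pi\|_\tv$, so that $\tmix^{(x)}(\epsilon)=\inf\{t:d_x(t)\leq\epsilon\}$.

\subsubsection*{Gradients and variances}
At a given $y\in\Omega$, we write $\var_v$ and $\Cov_v$ for variance and covariance over a uniform $a\in L_v(y)$. In these expressions a function $g$ on $\Omega$ stands for $g(y^{v,a})$, and a function $h$ on $[q]$ for $h(a)$. Then
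\[
\Gamma g(y)=\sum_v\avg_{a\in L_v(y)}\big(g(y^{v,a})-g(y)\big)^2=\Gamma^\circ g(y)+\sum_v(\chi_vg(y))^2\,,
\]
where $\Gamma^\circ g=\sum_v\var_vg$ and $\chi_vg=Q_vg-g$.

Given a function $f$, a starting state $x$ and a time $t$, we define for $0\leq s\leq t$
\begin{equation}\label{eq-notation}
g_s=P_{t-s}f\,,\quad \gamma(s)=\E_x\Gamma g_s(X_s)\,,\quad\gamma^\circ(s)=\E_x\Gamma^\circ g_s(X_s)\,,\quad \cV=\var_xf(X_t)\,.
\end{equation}
The process $g_s(X_s)$ is a martingale, and its quadratic variation gives
\begin{equation}\label{eq-variance}
\var_x g_r(X_r)=\int_0^r\gamma(s)\,ds\quad\mbox{for }r\leq t\,;\qquad\mbox{in particular}\quad \cV=\int_0^t\gamma(s)\,ds\,.
\end{equation}

\subsection{The law of a hidden color}
Call a vertex $v$ \emph{fresh} at time $s$ if its clock has rung by then. For such a vertex, let $\cG_{v,s}$ be generated by all ring times up to $s$ and by the colors picked at all these rings except the last one at $v$. Let $\rho_v=\rho_{v,s}$ be the law of $X_s(v)$ given $\cG_{v,s}$. If $v$ is not fresh we put $\rho_v=0$. In both cases, set
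\[
\Lambda_v=\max\big\{1\,,\,q\max_a\rho_v(a)\big\}\,.
\]

The evolution of $\rho_v$ is given by Bayes' rule. When $v$ rings, $\rho_v$ becomes uniform on $L_v$. Otherwise it changes only when a neighbor $u$ rings. Let $L_u^v$ be the set of colors that do not appear on $N(u)\setminus\{v\}$, and put
\[
w_{vu}(b)=1+\frac{\one\{b\in L_u^v\}}{|L_u^v|-1}\in[1,1+1/\ell]\,.
\]
If $v$ has color $b$, then $u$ picks $c\in L_u^v$ with probability $\one\{b\neq c\}w_{vu}(b)/|L_u^v|$. Hence, when $u$ picks $c$, the law $\rho_v$ is replaced by
\begin{equation}\label{eq-bayes}
\rho_v^{c}(b)\ \propto\ \rho_v(b)\,w_{vu}(b)\,\one\{b\neq c\}\,.
\end{equation}

\begin{claim}\label{clm-update}
Let $v$ be fresh at time $s$, let $u\sim v$, and let $H:[q]\to\R$ be $\cG_{v,s}$-measurable. Put $z(c)=\rho_v^c(H)-\rho_v(H)$ and $r=\rho_v\,(H-\rho_v(H))$. Then
\begin{equation}\label{eq-z}
z(c)=r(w_{vu})-r(c)+O\big(\Lambda_v^2|H|q^{-3/2}\big)\qquad\mbox{for all }c\in L_u(X_s)\,.
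\end{equation}
Moreover, the average $\bar z$ of $z$ over $L_u(X_s)$ satisfies $\E[\bar z\mid\cG_{v,s}]=0$ and $|\bar z|\leq C\Lambda_v|H|q^{-3/2}$.
\end{claim}

\begin{proof}
We omit the subscripts. Whenever $\rho(c)<1$, \eqref{eq-bayes} gives $\|\rho^c-\rho\|_\tv\leq\rho(c)+1/\ell$. Thus $z(c)$ and $r(c)$ are both $O(\Lambda|H|q^{-1/2})$. Also by~\eqref{eq-bayes},
\[
z(c)\,\big(\rho(w)-\rho(c)w(c)\big)=r(w)-r(c)w(c)\,.
\]
The factor multiplying $z(c)$ is $1+O(\Lambda/q)$ and $w(c)=1+O(1/q)$, which proves~\eqref{eq-z}.

For $b$ in the support of $\rho$, let $Z(b)$ be the average of $z$ over $L_u^v\setminus\{b\}$, so that $\bar z=Z(X_s(v))$. The posterior $\rho^c$ averages to $\rho$ when $c$ is drawn from its law given $\cG_{v,s}$, and hence $\rho(Z)=0$. Any two values of $Z$ differ by at most $(C/q)\max|z|$, and the bound on $\bar z$ follows.
\end{proof}

\subsection{Conditioning on the clocks, and two lemmas}\label{sec-lemmas}
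Fix a constant $S\geq2$ and an arbitrary starting state, and consider times $s\in[0,S+1]$. Let $\cC$ be generated by the ring times in this interval. A bar, as in $\bE$ and $\bCov$, denotes conditioning on $\cC$. Define
\[
p_v=\bE\rho_v\,,\qquad \mu_u(a)=\bE\,\frac{\one\{a\in L_u(X_s)\}}{|L_u(X_s)|}\,,\qquad M_u=\sum_{v\sim u}p_v\,,\qquad\kappa_u=\max_a\mu_u(a)M_u(a)\,.
\]
These depend only on the ring times up to $s$. If $v$ is fresh then $p_v$ is the law of $X_s(v)$ given $\cC$. It changes only when $v$ rings, and at that moment it becomes $\mu_v$. All values of $p_v$ and $\mu_u$ are at most $1/\ell$, so that $M_u\leq C$ and $\kappa_u\leq C/q$.

We write $o(1)$ for a quantity bounded by a function of $(\delta,S,\eta)$ that tends to 0 as $\eta\to0$. A nonnegative random variable is \emph{tame} if, for each $k<\infty$, its $L^k$-norm is bounded in terms of $(\delta,S,k)$ alone. It is \emph{negligible} if each of these norms is $o(1)$. By the inequalities of Minkowski and H\"older, both classes are closed under averages, positive powers, conditional expectations and multiplication by tame variables. The letters $\Theta$ and $\zeta$ stand for $\cC$-measurable variables that are tame and negligible, respectively. They may change from line to line, and may depend on the time and on the vertices in question, \emph{but never on the colors}.

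A walk $(w_0,\ldots,w_m)$ in $G$ is \emph{open} if there are rings at $w_0,\ldots,w_m$ at increasing times in $[0,S+1]$. Bounding this by the expected number of such sequences of rings,
\begin{equation}\label{eq-open}
\P\big((w_0,\ldots,w_m)\mbox{ is open}\big)\leq\frac{(S+1)^{m+1}}{(m+1)!}\,.
\end{equation}

The first lemma collects what we need about the hidden colors. It is the only place where the codegrees are used.

\begin{lemma}\label{lem-local}
There is $t_0=t_0(\delta)\geq1$ such that the following hold at every time $s\in[0,S+1]$.
\begin{enumerate}
\item[(a)] The variables $\Lambda_v$ are tame.
\item[(b)] If $(v,a)\neq(v',a')$ then $q^2\big|\bCov(\rho_v(a),\rho_{v'}(a'))\big|\leq\zeta$.
\item[(c)] If $s\geq t_0$ then $q\kappa_u\leq1+\zeta$ for every $u$.
\end{enumerate}
\end{lemma}

The second lemma replaces the gradient at the starting state by the response to a bias in the early updates, and reduces $\Gamma$ to $\Gamma^\circ$. In the notation~\eqref{eq-notation}, and for $0<\tau\leq1$, let
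\begin{equation}\label{eq-h}
h_v(a)=\one\{a\in L_v(x)\}\big(g_0(x^{v,a})-Q_vg_0(x)\big)\,,\qquad
I_\tau=\frac1\tau\int_0^\tau\sum_v\E\Cov_v(g_s,h_v)\,ds\,.
\end{equation}
Here and below, functions inside an expectation at time $s$ are evaluated at $X_s$. Note that $\sum_v|h_v|^2\leq\gamma^\circ(0)$.

\begin{lemma}\label{lem-short}
The following hold for every $f$ and $x$.
\begin{enumerate}
\item[(a)] If $t\geq2$ and $q^{-1/2}\leq\tau\leq1$ then $\gamma^\circ(0)\leq I_\tau+C\sqrt{\tau\,\gamma^\circ(0)\,\cV}$.
\item[(b)] If $t\geq S+2$ then $\gamma(0)\leq\gamma^\circ(0)+2e^{-S}\cV+C\int_0^{S+2}\gamma^\circ(s)\,ds$.
\end{enumerate}
\end{lemma}

\section{Cutoff with a bounded window from every coloring}\label{sec-cutoff}

\subsection{Gradient decay modulo Lemmas~\ref{lem-local} and~\ref{lem-short}}
Most of the work lies in the next proposition.

\begin{proposition}\label{prop-main}
Let $S\geq\max\{2,t_0\}$ and $\tau=e^{-(1-\theta)S/2}$, and suppose that $q\geq\tau^{-2}$. Then for all $f$, $x$ and $t\geq S+1$,
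\[
\Gamma^\circ(P_tf)(x)\leq\big(C\tau+o(1)\big)\var_xf(X_t)\,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-short}(a), it is enough to show that
\begin{equation}\label{eq-goal}
|I_\tau|\leq\big(C\sqrt\tau+o(1)\big)\sqrt{\gamma^\circ(0)\,\cV}\,.
\end{equation}
We attach to each vertex a \emph{bias} $H_v=H_{v,s}:[q]\to\R$, determined by the ring times up to $s$. Initially all biases are zero. At time $s$ let
\begin{equation}\label{eq-k}
k_u=\tau^{-1}\one\{s\leq\tau\}\,h_u-\sum_{v\sim u}p_vH_v\,.
\end{equation}
The bias $H_u$ changes only when $u$ rings, and then it is reset to $k_u-\mu_u(k_u)$. In particular, $p_v(H_v)=0$ at all times.

\smallskip\noindent\emph{A crude bound.}
When $u$ rings, its new bias satisfies $|H_u|\leq C\tau^{-1}|h_u|+(C/q)\sum_{v\sim u}|H_v|$. Iterating this backward in time, we find that for all $s\leq S+1$,
\[
|H_{v,s}|\leq B_v:=C\tau^{-1}\sum_{m\geq0}(C/q)^m\sum_{(w_0,\ldots,w_m):\,w_m=v}\one\{(w_0,\ldots,w_m)\mbox{ is open}\}\,|h_{w_0}|\,.
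\]
Let $b_v=\|B_v\|_{L^4}$. The adjacency matrix of $G$ has norm at most $q$, so Minkowski's inequality and~\eqref{eq-open} give
\begin{equation}\label{eq-b}
\sum_vb_v^2\leq C_S\,\gamma^\circ(0)\,,
\end{equation}
where $C_S$ depends only on $\delta$ and $S$.

\smallskip\noindent\emph{Decay of the bias.}
Let $J(s)=\sum_v\E\,p_v(H_v^2)$. When $u$ rings, $p_u(H_u^2)$ is replaced by the variance of $k_u$ under $\mu_u$. Hence
\[
J'(s)\leq-J(s)+\sum_u\E\,\mu_u(k_u^2)\,.
\]
Applying Cauchy--Schwarz to each color separately,
\[
\mu_u\Big(\Big(\sum_{v\sim u}p_vH_v\Big)^2\Big)\leq\sum_a\mu_u(a)M_u(a)\sum_{v\sim u}p_v(a)H_v(a)^2\leq\kappa_u\sum_{v\sim u}p_v(H_v^2)\,.
\]
As $\kappa_u\leq C/q$, we get $J'\leq CJ+C\tau^{-2}\one\{s\leq\tau\}\gamma^\circ(0)$, and so $J(t_0)\leq C\gamma^\circ(0)/\tau$. For $s\geq t_0$ the first term in~\eqref{eq-k} is absent, and Lemma~\ref{lem-local}(c) gives $\sum_{u\sim v}\kappa_u\leq\theta+\zeta$. Since $p_v(H_v^2)\leq CB_v^2$ and $\E[\zeta B_v^2]=o(1)b_v^2$, it follows from~\eqref{eq-b} that $J'\leq-(1-\theta)J+o(1)\gamma^\circ(0)$ on $[t_0,S+1]$. By the choice of $\tau$,
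\begin{equation}\label{eq-J}
J(s)\leq\big(C\tau+o(1)\big)\gamma^\circ(0)\qquad\mbox{for }s\in[S,S+1]\,.
\end{equation}

\smallskip\noindent\emph{Passing the bias to the neighbors.}
Define
\[
U_v=H_v(X_s(v))-\rho_v(H_v)\,,\qquad m(s)=\sum_v\E\big[g_s(X_s)\,U_v\big]\,.
\]
The variable $U_v$ vanishes if $v$ is not fresh, and otherwise has mean zero given $\cG_{v,s}$. Since $Q_vg_s(X_s)$ does not depend on the color of $v$, we have $\E[U_v\,Q_vg_s]=0$. Thus $m(s)=-\sum_v\E[U_v\,\chi_vg_s]$, and as $\E U_v^2\leq\E\,p_v(H_v^2)$,
\begin{equation}\label{eq-m}
|m(s)|\leq\sqrt{\gamma(s)J(s)}\,.
\end{equation}

Next we differentiate $m$. The process $U_v$ changes only by jumps and $g_s(X_s)$ is a martingale. Therefore $\frac d{ds}\E[g_s(X_s)U_v]$ is the expectation of a sum over vertices $u$, whose $u$-th term is the average over $c\in L_u$ of $g_s(X_s^{u,c})$ times the jump of $U_v$ when $u$ picks $c$. There are three cases.
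\begin{itemize}
\item If $u=v$, the new value of $U_v$ is $k_v(c)-\avg_{L_v}k_v$. The term is $\Cov_v(g_s,k_v)-U_vQ_vg_s$, and its second part has mean zero.
\item If $u\sim v$, the jump is $-z_{vu}(c)$, where $z_{vu}$ is the function in Claim~\ref{clm-update} for $H=H_v$ (and $z_{vu}=0$ if $v$ is not fresh). The term is $-\Cov_u(g_s,z_{vu})-\bar z_{vu}Q_ug_s$. By that claim, $\E[\bar z_{vu}Q_vg_s]=0$.
\item For any other $u$ there is no jump.
\end{itemize}
Summing over $v$, and using~\eqref{eq-k} and $Q_u-Q_v=\chi_u-\chi_v$, we obtain
\begin{equation}\label{eq-m'}
m'(s)=\frac{\one\{s\leq\tau\}}\tau\sum_u\E\Cov_u(g_s,h_u)-\sum_u\E\Cov_u(g_s,e_u)-\sum_v\sum_{u\sim v}\E\big[\bar z_{vu}(\chi_ug_s-\chi_vg_s)\big]\,,
\end{equation}
where $e_u=\sum_{v\sim u}(p_vH_v+z_{vu})$. The first term integrates to $I_\tau$.

\smallskip\noindent\emph{The error terms.}
By Claim~\ref{clm-update} and Lemma~\ref{lem-local}(a), $\|\bar z_{vu}\|_{L^2}\leq C_Sb_vq^{-3/2}$. Cauchy--Schwarz and~\eqref{eq-b} then bound the last sum in~\eqref{eq-m'} by $C_Sq^{-1/2}\sqrt{\gamma^\circ(0)\gamma(s)}$.

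For the middle sum, \eqref{eq-z} shows that on $L_u(X_s)$, up to an additive term that does not depend on the color,
\begin{equation}\label{eq-e}
e_u=-\sum_{v\sim u}(\rho_v-p_v)H_v+\sum_{v\sim u}\rho_v(H_v)\,\rho_v+O\Big(q^{-3/2}\sum_{v\sim u}\Lambda_v^2B_v\Big)\,.
\end{equation}
Note that $\var_uh\leq C|h|^2$ for any $h$. We claim that each of the three terms in~\eqref{eq-e} contributes at most $o(1)q^{-1}\sum_{v\sim u}b_v^2$ to $\E\var_ue_u$. For the third term this follows from Lemma~\ref{lem-local}(a). For the first, the biases are $\cC$-measurable, so Lemma~\ref{lem-local}(a),(b) gives
\[
\bE\,\Big|\sum_{v\sim u}(\rho_v-p_v)H_v\Big|^2\leq\frac1{q^2}\Big(\sum_{\substack{v,v'\sim u\\ v\neq v'}}\zeta B_vB_{v'}+\sum_{v\sim u}\Theta B_v^2\Big)\,,
\]
and it remains to take expectations. For the second, $\bE\rho_v(H_v)=p_v(H_v)=0$, so the same lemma with $v=v'$ gives $\bE\rho_v(H_v)^2\leq(\zeta+\Theta/q)B_v^2$. Since $|\rho_v(H_v)|\leq\Lambda_vB_v$, we deduce that
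\[
\E\big[\Lambda_v^2\rho_v(H_v)^2\big]\leq\E\big[\Lambda_v^3B_v|\rho_v(H_v)|\big]=o(1)b_v^2\,.
\]
This suffices because $|\rho_v|\leq\Lambda_v/q$. Summing over $u$ and using~\eqref{eq-b} yields $\sum_u\E\var_ue_u=o(1)\gamma^\circ(0)$, so the middle sum in~\eqref{eq-m'} is $o(1)\sqrt{\gamma^\circ(0)\gamma(s)}$.

We now integrate~\eqref{eq-m'}, starting from $m(0)=0$. By~\eqref{eq-variance},
\[
|I_\tau|\leq|m(s)|+o(1)\sqrt{\gamma^\circ(0)\,\cV}\qquad\mbox{for }s\in[S,S+1]\,.
\]
Averaging over $s\in[S,S+1]$ and inserting~\eqref{eq-J} and~\eqref{eq-m} gives~\eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gradient}]
Let $T=2S+3$, and first take $t=T$. For $s\leq S+2$, apply Proposition~\ref{prop-main} from the state $X_s$ with time $T-s\geq S+1$. Taking expectations gives $\gamma^\circ(s)\leq(C\tau+o(1))\cV$. By Lemma~\ref{lem-short}(b),
\[
\Gamma(P_Tf)(x)\leq\big(2e^{-S}+CSe^{-(1-\theta)S/2}+o(1)\big)\var_xf(X_T)\,.
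\]
Choose $S$ large in terms of $\delta$, and then $K$ large, so that $q\geq\tau^{-2}$ and the prefactor is at most $1/(2T)$.

Now let $t\geq T$ be arbitrary. Applying the last bound to $g_{s+T}$ at the state $X_s$, and using~\eqref{eq-variance}, we get
\begin{equation}\label{eq-recursion}
\gamma(s)\leq\frac1{2T}\int_s^{s+T}\gamma(r)\,dr\qquad\mbox{for }0\leq s\leq t-T\,.
\end{equation}
Thus $\gamma\leq\cV/(2T)$ on $[0,t-T]$, and by induction $\gamma\leq2^{-j}\cV/T$ on $[0,t-jT]$ for $1\leq j\leq t/T$. At $s=0$ this is the required inequality.
\end{proof}

\subsection{The mixing window}
Let $0\leq f\leq1$. By Theorem~\ref{thm-gradient} there is $c=c(\delta)>0$ such that $\Gamma(P_sf)\leq Ce^{-cs}$ everywhere on $\Omega$ for all $s\geq T$. Hence~\eqref{eq-variance} gives, for $t\geq w\geq T$,
\begin{equation}\label{eq-concentration}
\var_x\big(P_wf(X_{t-w})\big)\leq Ce^{-cw}\,,\qquad\var_\pi(P_wf)\leq Ce^{-cw}\,,
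\end{equation}
the second bound following from the first as $t\to\infty$.

Suppose that $d_x(t)>\epsilon$. Choose $A\subset\Omega$ with $\P_x(X_t\in A)>\pi(A)+\epsilon$, and let $F=P_w\one_A$. The mean of $F$ under $\pi$ is $\pi(A)$, while $\E_xF(X_{t-w})>\pi(A)+\epsilon$. Chebyshev's inequality and~\eqref{eq-concentration}, applied to the event $\{F>\pi(A)+\epsilon/2\}$, show that
\[
d_x(t-w)\geq1-Ce^{-cw}/\epsilon^2\,.
\]
This exceeds $1-\epsilon$ when $w$ is a large enough multiple of $\log(1/\epsilon)$. For this $w$ we conclude that $\tmix^{(x)}(1-\epsilon)\geq\tmix^{(x)}(\epsilon)-w$, which is the first inequality of Theorem~\ref{thm-cutoff}. Maximizing over $x$ gives the same bound for $\tmix$.\qed

\subsection{Lower bound}
For $x\in\Omega$ let $F_x(y)=\#\{v:y(v)=x(v)\}$. Two copies of the dynamics can be coupled so that an update creates a disagreement with probability at most $2/\ell$ times the number of disagreeing neighbors (see~\eqref{eq-coupling} below). The expected number of disagreements therefore grows at a bounded exponential rate, and $\Gamma(P_sF_x)\leq Cn$ for $s\leq T$. Integrating~\eqref{eq-recursion} shows that $\int_0^{t-T}\gamma\leq\cV/2$ when $t\geq T$. Hence, for every $t$,
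\[
\var_xF_x(X_t)\leq2\int_{(t-T)\vee0}^t\gamma(s)\,ds\leq Cn\,,
\]
and letting $t\to\infty$ gives $\var_\pi F_x\leq Cn$.

By the symmetry of the colors, $\pi(F_x)=n/q$. The function $\phi_{v,a}(y)=\one\{y(v)=a\}-1/q$ has Dirichlet form $\langle\phi_{v,a},(I-Q_v)\phi_{v,a}\rangle_\pi\leq\|\phi_{v,a}\|_\pi^2$. Jensen's inequality for its spectral measure then gives
\[
\sum_x\pi(x)\big(\E_xF_x(X_t)-n/q\big)=\sum_{v,a}\langle\phi_{v,a},P_t\phi_{v,a}\rangle_\pi\geq e^{-t}\sum_{v,a}\|\phi_{v,a}\|_\pi^2\geq\tfrac12ne^{-t}\,.
\]
So for some $x$ the two means of $F_x$ differ by at least $\frac12ne^{-t}$, and Chebyshev's inequality yields $d_x(t)\geq1-Ce^{2t}/n$. This exceeds $1-\epsilon$ for $t\leq\frac12\log n-C\log(1/\epsilon)$, and the proof of Theorem~\ref{thm-cutoff} is complete.\qed

\section{Analysis of the hidden colors}\label{sec-local}

Throughout this section, $N_u$ is the number of rings at $u$ during $[0,S+1]$.

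\subsection{Update histories and decorrelation}
A \emph{$(v,a)$-vacancy} is the indicator of an event of the form ``$X_s(u)\neq a$ for all $(u,s)\in\cB$'', where $\cB\subset N(v)\times[0,S+1]$ is determined by the clocks.

\begin{lemma}\label{lem-vacancy}
There are tame $\cC$-measurable variables $\Theta_{vv'}$ such that, whenever $(v,a)\neq(v',a')$, every $(v,a)$-vacancy $\xi$ and every $(v',a')$-vacancy $\xi'$ satisfy $|\bCov(\xi,\xi')|\leq\eta\,\Theta_{vv'}$.
\end{lemma}

\begin{proof}
Condition on the clocks, list the rings chronologically, and let $Y_i$ be the color picked at ring $i$. Say that $i$ is a \emph{parent} of $j$ if $i$ is the last ring before $j$ at some neighbor of the vertex of $j$. Let $W(i,j)$ be the sum of $(4/\ell)^m$ over all sequences $i=i_0,\ldots,i_m=j$, with $m\geq0$, in which each ring is a parent of the next.

Consider two runs that agree before ring $i$ and pick colors $c$ and $c'$ at it. At each later ring, offer both runs the same sequence of independent uniform colors, and let each take the first color in its list. If the two lists are $L$ and $L'$, the outcomes $Y$ and $Y'$ satisfy
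\begin{equation}\label{eq-coupling}
\P(Y\neq Y')\leq\frac{|L\triangle L'|}\ell\,,\qquad\P\big(Y\neq Y',\,a\in\{Y,Y'\}\big)\leq\frac{\one\{a\in L\triangle L'\}}\ell+\frac{|L\triangle L'|}{\ell^2}\,.
\end{equation}
Indeed, the outcomes differ only if the first offer in $L\cup L'$ lies in $L\triangle L'$. If $a\in L\cap L'$, the run that declined this offer must then go on to pick $a$.

The size of $L\triangle L'$ is at most twice the number of parents at which the runs disagree. Moreover, $a\in L\triangle L'$ only if one of these disagreements involves $a$. Consequently, the quantities
\[
\epsilon_j=\P\big(Y_j\neq Y_j',\,a\in\{Y_j,Y_j'\}\big)+\ell^{-1}\P(Y_j\neq Y_j')
\]
satisfy $\epsilon_j\leq(4/\ell)\sum_{j'}\epsilon_{j'}$ for $j>i$, the sum being over the parents of $j$. By induction,
\[
\epsilon_j\leq W(i,j)\big(\one\{a\in\{c,c'\}\}+1/\ell\big)\,.
\]
Let $\alpha_v(i)$ be the sum of $W(i,j)$ over the rings $j$ at neighbors of $v$. We have shown that changing $Y_i$ from $c$ to $c'$ changes $\bE[\xi\mid Y_1,\ldots,Y_i]$ by at most $\alpha_v(i)(\one\{a\in\{c,c'\}\}+1/\ell)$, and likewise for $\xi'$. Given the past, $Y_i$ takes any one value with probability at most $1/\ell$. Summing the covariances of the increments of the two Doob martingales, we obtain
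\begin{equation}\label{eq-cov}
|\bCov(\xi,\xi')|\leq C\Big(\frac{\one\{a=a'\}}q+\frac1{q^2}\Big)\Sigma_{vv'}\,,\qquad\mbox{where}\quad\Sigma_{vv'}=\sum_i\alpha_v(i)\alpha_{v'}(i)\,.
\end{equation}

A sequence counted in $W$ is determined by its last ring and by its walk in $G$, and that walk is open. Thus the sum $\alpha_v[w]$ of $\alpha_v(i)$ over the rings $i$ at a vertex $w$ satisfies
\[
\alpha_v[w]\leq\sum_{m\geq0}(4/\ell)^m\sum_{(w_0,\ldots,w_m):\,w_0=w,\ w_m\sim v}\one\{(w_0,\ldots,w_m)\mbox{ is open}\}\,N_{w_m}\,.
\]
Let $\mathsf A$ be the adjacency matrix and fix $k$. By~\eqref{eq-open}, $\|\alpha_v[w]\|_{L^{2k}}\leq\sum_mc_mq^{-m}(\mathsf A^{m+1})_{wv}$ for a summable sequence $(c_m)$ that depends only on $(\delta,S,k)$. Since $\Sigma_{vv'}\leq\sum_w\alpha_v[w]\alpha_{v'}[w]$,
\[
\|\Sigma_{vv'}\|_{L^k}\leq\sum_{m,m'}c_mc_{m'}\,q^{-m-m'}(\mathsf A^{m+m'+2})_{vv'}\,.
\]
All entries of $\mathsf A^r$ are at most $q^{r-1}$, so $\Sigma_{vv}/q$ is tame. If $v\neq v'$ then $(\mathsf A^2)_{vv'}\leq\eta q$, and for $r\geq3$,
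\[
(\mathsf A^r)_{vv'}=\sum_w(\mathsf A^{r-2})_{vw}(\mathsf A^2)_{wv'}\leq q^{r-2}\cdot\eta q+q^{r-3}\cdot q\leq2\eta q^{r-1}\,,
\]
where we separated the term $w=v'$. So $\Sigma_{vv'}/(\eta q)$ is tame for $v\neq v'$. The lemma now follows from~\eqref{eq-cov}, because $v=v'$ forces $a\neq a'$, and $1/q\leq\eta$.
\end{proof}

Write $F\approx F'$ if $\bE(F-F')^2\leq\zeta$, and call $F$ \emph{concentrated} if $F\approx\bE F$. Let $L$ be the list $L_u$ or $L_u^v$ at a time determined by the clocks. Then $|L|$ is a sum of $q$ vacancies at $u$ with distinct colors, and so
\begin{equation}\label{eq-list}
\bvar(|L|/q)\leq\eta\,\Theta_{uu}+1/q\,.
\end{equation}

\begin{claim}\label{clm-sum}
Let $\cB$ be a $\cC$-measurable set of rings at neighbors of $v$. For a ring $j\in\cB$ at $u$, let $L_j$ be the list $L_u$ at the time of $j$. Then $\sum_{j\in\cB}\one\{a\in L_j\}/|L_j|$ is concentrated. The same holds with $L_u^v$ in place of $L_u$.
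\end{claim}

\begin{proof}
Replace each denominator by $\bE|L_j|$. By~\eqref{eq-list}, the conditional $L^2$-norm of the error is at most $(C/q)\sum_{u\sim v}N_u(\eta\Theta_{uu}+1/q)^{1/2}$. By Lemma~\ref{lem-vacancy}, the conditional variance of the new sum is at most
\[
\frac C{q^2}\Big(\sum_{u\sim v}N_u^2+\eta\sum_{\substack{u,u'\sim v\\ u\neq u'}}N_uN_{u'}\Theta_{uu'}\Big)\,.
\]
Both bounds are negligible.
\end{proof}

\subsection{Moments, covariances and local uniformity: Proof of Lemma~\ref{lem-local}}
Parts (a) and (b) are trivial for vertices that are not fresh, so let $v$ be fresh. Iterating~\eqref{eq-bayes} from its last ring gives
\begin{equation}\label{eq-rho}
q\rho_v(a)=\frac{\xi(a)\,\omega(a)}Z\,,\qquad Z=\frac1q\sum_b\xi(b)\,\omega(b)\,.
\end{equation}
Here $\xi(a)$ is the $(v,a)$-vacancy indicating that no neighbor of $v$ has had color $a$ since that ring, and $\omega(a)$ is the product of the factors $w_{vu}(a)$ over the rings at neighbors of $v$ since then. We have
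\[
1\leq\omega(a)\leq\omega_*:=\exp\Big(\ell^{-1}\sum_{u\sim v}N_u\Big)\,,
\]
and $\omega_*$ is tame because the sum is Poisson with mean at most $q(S+1)$.

\smallskip\noindent\emph{Part (a).}
Let $R_s$ be the number of colors that no neighbor of $v$ has had during $[0,s]$. Then $R_0\geq\ell$, and $R_s$ decreases by one at rate at most $CR_s$. For an integer $k\geq1$, the function $\Phi(r)=\prod_{i=1}^k(r+i)^{-1}$ satisfies $\Phi(r-1)-\Phi(r)=k\Phi(r)/r$ for $r\geq1$. Hence $\E\Phi(R_s)\leq e^{Cks}\ell^{-k}$, and $q/(R_s+1)$ is tame. Since $qZ\geq\max\{R_s,1\}$, the variable $1/Z$ is tame, and so is $\Lambda_v\leq\omega_*/Z$.

\smallskip\noindent\emph{Part (b).}
The variable $\log\omega(a)$ differs from a sum as in Claim~\ref{clm-sum} by at most $Cq^{-2}\sum_{u\sim v}N_u$, and is therefore concentrated. As $\bvar\omega(a)\leq\omega_*^2\bvar\log\omega(a)$, we get $\omega(a)\approx\bar\omega(a):=\bE\omega(a)$. It follows that $Z\approx q^{-1}\sum_b\xi(b)\bar\omega(b)$, which is concentrated by Lemma~\ref{lem-vacancy}. Thus $Z\approx\bar Z:=\bE Z$, and $1/\bar Z\leq\bE[1/Z]$ is tame. By~\eqref{eq-rho},
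\[
q\rho_v(a)-\frac{\bar\omega(a)}{\bar Z}\,\xi(a)=\frac{\xi(a)(\omega(a)-\bar\omega(a))}{\bar Z}+q\rho_v(a)\,\frac{\bar Z-Z}{\bar Z}\,.
\]
Both terms on the right are $\approx0$. For the second one, $|Z-\bar Z|\leq\omega_*$ gives
\[
\bE\big[\Lambda_v^2(Z-\bar Z)^2\big]\leq\omega_*\big(\bE\Lambda_v^4\big)^{1/2}\big(\bvar Z\big)^{1/2}\leq\zeta\,.
\]
So $q\rho_v(a)$ is approximated by a $(v,a)$-vacancy times a $\cC$-measurable coefficient, which is at most the tame variable $\omega_*/\bar Z$. The same holds for $q\rho_{v'}(a')$, and (b) follows from Lemma~\ref{lem-vacancy}.

\smallskip\noindent\emph{Part (c).}
Fix $u$ and $a$. Let $\cB$ consist of the last ring of each fresh neighbor of $u$. For $j\in\cB$, let $\nu_j=\one\{a\in L_j\}/|L_j|\leq1/\ell$ be the probability that $a$ is picked at $j$ given the past. The sum $\sum_j\nu_j$ is at most $C$, has conditional mean $M_u(a)$, and is concentrated by Claim~\ref{clm-sum}. Successive conditioning gives
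\[
\bE\prod_{j\in\cB}\frac{\one\{Y_j\neq a\}}{1-\nu_j}=1\,,\qquad\mbox{while}\qquad\prod_{j\in\cB}\frac1{1-\nu_j}=e^{\sum_j\nu_j}+O(1/q)\approx e^{M_u(a)}\,.
\]
Hence $|\bP(a\in L_u(X_s))-e^{-M_u(a)}|\leq\zeta$, unless $a$ is the color of a neighbor that is not fresh, in which case the probability is 0. The number of such neighbors is binomial, and is at most $q(e^{-s}+\zeta)$. Since $\sum_aM_u(a)\leq\theta q$, convexity gives
\[
\bE|L_u(X_s)|\geq q\,\big(e^{-\theta}-e^{-s}-\zeta\big)\,.
\]
As $\theta<1$, we can choose $t_0\geq1$ with $e^{-\theta}-e^{-t_0}\geq e^{-1}$. For $s\geq t_0$, the last display together with~\eqref{eq-list} and $|L_u|\geq\ell$ yields $q\mu_u(a)\leq e^{1-M_u(a)}+\zeta$. Multiply by $M_u(a)\leq C$ and use $Me^{1-M}\leq1$ to obtain $q\kappa_u\leq1+\zeta$.\qed

\section{The gradient at short times}\label{sec-short}

\subsection{Commuting the gradient with the generator}
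For a function $g$ on $\Omega$, define the array $\psi=\psi[g]$ by
\[
\psi_v^{ab}(y)=\one\{a,b\in L_v(y)\}\big(g(y^{v,a})-g(y^{v,b})\big)\,.
\]
We use the norms $\|\psi_v\|^2=q^{-2}\sum_{a,b}(\psi_v^{ab})^2$ and $\|\psi\|^2=\sum_v\|\psi_v\|^2$, with the corresponding inner product. Note that $\|\psi\|^2\leq2\Gamma^\circ g$. Further define
\begin{gather*}
\cH(y)=\sum_u\avg_{c\in L_u(y)}\|\psi(y^{u,c})-\psi(y)\|^2\,,\\
D=\cL\psi[g]-\psi[\cL g]\,,\qquad\Xi_v=\sum_{u\sim v}(Q_uQ_v-Q_vQ_u)g\,.
\end{gather*}

\begin{lemma}\label{lem-commutator}
At every $y\in\Omega$ we have $\|D\|^2+\sum_v\Xi_v^2\leq C(\|\psi\|^2+\cH)$.
\end{lemma}

\begin{proof}
Let $\phi_u^c(y)=\one\{c\in L_u(y)\}(g(y^{u,c})-Q_ug(y))$. This is the average of $\psi_u^{cb}(y)$ over $b\in L_u(y)$, so
\begin{equation}\label{eq-phi}
(\phi_u^c)^2\leq\frac Cq\sum_b(\psi_u^{cb})^2\,.
\end{equation}
For $u\sim v$ and $a,b\in L_v(y)$, put
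\[
E_{vu}^{ab}=\avg_{c\in L_u(y)}|\psi_v^{ab}(y^{u,c})|+|\phi_u^b(y^{v,a})|+|\phi_u^a(y^{v,b})|+|\phi_u^{y(v)}(y^{v,a})|+|\phi_u^{y(v)}(y^{v,b})|\,.
\]
We first show that
\begin{equation}\label{eq-E}
\frac1{q^3}\sum_v\sum_{u\sim v}\sum_{a,b\in L_v(y)}(E_{vu}^{ab})^2\leq C(\|\psi\|^2+\cH)\,.
\end{equation}
By~\eqref{eq-phi}, and after exchanging the names of $u$ and $v$ where needed, the first three terms of $E_{vu}^{ab}$ contribute at most
\[
\frac Cq\sum_v\sum_{u\sim v}\avg_{c\in L_u(y)}\|\psi_v(y^{u,c})\|^2\leq C\|\psi\|^2+\frac Cq\,\cH\,.
\]
The last two terms contribute at most
\[
C\sum_v\avg_{a\in L_v(y)}\ \frac1{q^2}\sum_{u\sim v}\sum_b\psi_u^{y(v)\,b}(y^{v,a})^2\,.
\]
The color $y(v)$ is not in $L_u(y)$, so $\psi_u^{y(v)\,b}(y)=0$, and this expression is at most $C\cH$. This proves~\eqref{eq-E}.

Now write $D_v^{ab}=\sum_u(Q_u\psi_v^{ab}[g]-\psi_v^{ab}[Q_ug])$. The term $u=v$ equals $\psi_v^{ab}$, and the terms with $u\notin N(v)\cup\{v\}$ vanish. For the terms with $u\sim v$ we consider two cases.

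Suppose first that one of $a,b$ is not in $L_v(y)$. Then the $u$-th term is $\avg_c(\psi_v^{ab}(y^{u,c})-\psi_v^{ab}(y))$. It vanishes unless $u$ is the only neighbor of $v$ with the missing color, so at most one term is nonzero. Such entries therefore contribute at most $\cH$ to $\|D\|^2$.

Suppose next that $a,b\in L_v(y)$, and let $L'=L_u(y)\setminus\{a,b\}$. The list $L_u(y^{v,a})$ contains $L'$, and its only other possible elements are $b$ and $y(v)$. Since $\sum_c\phi_u^c(y^{v,a})=0$, the average of $g((y^{v,a})^{u,c})$ over $c\in L'$ equals $Q_ug(y^{v,a})+O(E_{vu}^{ab}/q)$. The same holds with $a$ and $b$ exchanged, and subtracting gives
\[
\avg_{c\in L'}\psi_v^{ab}(y^{u,c})=\psi_v^{ab}[Q_ug](y)+O(E_{vu}^{ab}/q)\,.
\]
The left-hand side is $O(E_{vu}^{ab})$, and $Q_u\psi_v^{ab}(y)$ is obtained from it by multiplying by $|L'|/|L_u(y)|=1-O(1/q)$. Hence
\begin{equation}\label{eq-comm}
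\big|Q_u\psi_v^{ab}[g]-\psi_v^{ab}[Q_ug]\big|\leq CE_{vu}^{ab}/q\,,\qquad\big|\psi_v^{ab}[Q_ug]\big|\leq CE_{vu}^{ab}\,.
\end{equation}
The bound on $\|D\|^2$ follows from Cauchy--Schwarz and~\eqref{eq-E}.

It remains to bound $\Xi_v$. For $u\sim v$, choose $(a,c)$ uniformly among the pairs in $L_v(y)\times L_u(y)$ with $a\neq c$, and let $A_{uv}$ be the mean of $g((y^{v,a})^{u,c})$. This quantity is symmetric in $u$ and $v$. Given $a$, the color $c$ is uniform on $L_u(y^{v,a})\setminus\{y(v)\}$, so the conditional mean of $g$ is
\[
Q_ug(y^{v,a})+O\big(|\phi_u^{y(v)}(y^{v,a})|/q\big)\,.
\]
The law of $a$ has density $1+O(1/q)$ with respect to the uniform law on $L_v(y)$. Together with the second bound in~\eqref{eq-comm}, this gives
\[
|A_{uv}-Q_vQ_ug(y)|\leq\frac Cq\avg_{a,b\in L_v(y)}E_{vu}^{ab}\,.
\]
The same estimate holds with $u$ and $v$ exchanged. Subtracting the two, summing over $u\sim v$, and applying Cauchy--Schwarz and~\eqref{eq-E} completes the proof.
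\end{proof}

\subsection{From the starting state to the early updates: Proof of Lemma~\ref{lem-short}}
Let $\psi_s$, $D_s$, $\cH_s$ and $\Xi_{v,s}$ be the above quantities for the function $g_s$ at the state $X_s$. Since $\partial_sg_s=-\cL g_s$, we have $\frac d{ds}\E\psi_s=\E D_s$, and by Lemma~\ref{lem-commutator},
\[
\frac d{ds}\E\|\psi_s\|^2=2\,\E\langle\psi_s,D_s\rangle+\E\cH_s\geq\tfrac12\E\cH_s-C\,\E\|\psi_s\|^2\,.
\]
Let $r\leq t-1$. Integrate this inequality over $[0,r']$ and average over $r'\in[r,r+1]$. This bounds $\int_0^r\E\cH_s\,ds$ by $C\int_0^{r+1}\gamma^\circ$, and Lemma~\ref{lem-commutator} then gives
\begin{equation}\label{eq-drift}
\int_0^r\E\Big[\|D_s\|^2+\sum_v\Xi_{v,s}^2\Big]ds\leq C\int_0^{r+1}\gamma^\circ(s)\,ds\,.
\end{equation}

\smallskip\noindent\emph{Part (a).}
Let $\beta_v^{ab}=q^2(h_v(a)-h_v(b))/(2|L_v(x)|^2)$, with $h_v$ as in~\eqref{eq-h}. Then $\|\beta\|^2\leq C\gamma^\circ(0)$ and
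\begin{equation}\label{eq-beta}
\langle\beta,\psi_s\rangle=\sum_v\frac{|L_v(X_s)|^2}{|L_v(x)|^2}\Cov_v(g_s,h_v)\,.
\end{equation}
At $s=0$ this equals $\gamma^\circ(0)$. By~\eqref{eq-drift} with $r=1$, for $s\leq\tau$ we have
\[
\big|\E\langle\beta,\psi_s\rangle-\gamma^\circ(0)\big|\leq\|\beta\|\int_0^\tau\E\|D_r\|\,dr\leq C\sqrt{\tau\,\gamma^\circ(0)\,\cV}\,.
\]
The sizes of $L_v(X_s)$ and $L_v(x)$ differ by at most the number of rings at neighbors of $v$ up to time $s$, whose $L^2$-norm is at most $qs+\sqrt{qs}\leq2q\tau$. Replacing the ratios in~\eqref{eq-beta} by 1 therefore changes the expectation by at most $C\tau\sqrt{\gamma^\circ(0)\gamma(s)}$. The average of this error over $s\in[0,\tau]$ is at most $C\sqrt{\tau\gamma^\circ(0)\cV}$, and (a) follows.

\smallskip\noindent\emph{Part (b).}
Let $\sigma_v$ be the time of the first ring at $v$. The operator $Q_v$ is a projection that commutes with $Q_u$ unless $u\sim v$. Hence
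\[
\partial_s\chi_vg_s+\sum_{u\neq v}(Q_u-I)\chi_vg_s-\chi_vg_s=\sum_{u\sim v}(Q_uQ_v-Q_vQ_u)g_s\,.
\]
The left-hand side is the drift of $\chi_vg_s(X_s)$ for the chain killed at time $\sigma_v$. So for $r\leq t$,
\[
\chi_vg_0(x)=\E\big[\chi_vg_r(X_r)\one\{\sigma_v>r\}\big]-\int_0^r\E\big[\Xi_{v,s}\one\{\sigma_v>s\}\big]ds\,.
\]
Since $\P(\sigma_v>s)=e^{-s}$, Cauchy--Schwarz gives
\[
(\chi_vg_0(x))^2\leq2e^{-r}\,\E(\chi_vg_r(X_r))^2+2\int_0^r\E\,\Xi_{v,s}^2\,ds\,.
\]
Sum over $v$ and average over $r\in[S,S+1]$. The first term contributes at most $2e^{-S}\cV$ by~\eqref{eq-variance}, and the second at most $C\int_0^{S+2}\gamma^\circ$ by~\eqref{eq-drift}. Adding $\gamma^\circ(0)$ to both sides proves (b).\qed

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

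\bibitem{BCF} M. Boban, X. Chen, W. Feng, H. Guo, J. Liu, K. Liu, X. Yang, and X. Zhang, \emph{Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold}, arXiv:2612.26738.

\bibitem{DF} M. Dyer and A. Frieze, \emph{Randomly coloring graphs with lower bounds on girth and maximum degree}, Random Structures Algorithms \textbf{23} (2003), 167--179.

\bibitem{DFHV} M. Dyer, A. Frieze, T. P. Hayes, and E. Vigoda, \emph{Randomly coloring constant degree graphs}, Random Structures Algorithms \textbf{43} (2013), 181--200.

\bibitem{EHSVY} C. Efthymiou, T. P. Hayes, D. \v Stefankovi\v c, E. Vigoda, and Y. Yin, \emph{Convergence of MCMC and loopy BP in the tree uniqueness region for the hard-core model}, SIAM J. Comput. \textbf{48} (2019), 581--643.

\bibitem{HM} M. Hairer and J. C. Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

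\bibitem{HV} T. P. Hayes and E. Vigoda, \emph{A non-Markovian coupling for randomly sampling colorings}, Proc. 44th IEEE FOCS (2003), 618--627.

\bibitem{JMV} V. Jain, C. Mizgerd, and E. Vigoda, \emph{Sampling colorings close to the maximum degree: non-Markovian coupling and local uniformity}, arXiv:2604.11938.

\bibitem{Jerrum} M. Jerrum, \emph{A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph}, Random Structures Algorithms \textbf{7} (1995), 157--165.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov chains and mixing times}, 2nd ed., Amer. Math. Soc., 2017.

\bibitem{LS14} E. Lubetzky and A. Sly, \emph{Cutoff for general spin systems with arbitrary boundary conditions}, Comm. Pure Appl. Math. \textbf{67} (2014), 982--1027.

\bibitem{LS17} E. Lubetzky and A. Sly, \emph{Universality of cutoff for the Ising model}, Ann. Probab. \textbf{45} (2017), 3664--3696.

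\bibitem{MP} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, Comm. Math. Phys. \textbf{399} (2023), 367--388.

\bibitem{Mizgerd} C. Mizgerd, \emph{The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings}, arXiv:2612.51126.

\bibitem{Molloy} M. Molloy, \emph{The Glauber dynamics on colorings of a graph with high girth and maximum degree}, SIAM J. Comput. \textbf{33} (2004), 721--737.

\bibitem{PS} F. Pedrotti and J. Salez, \emph{The local product condition implies cutoff}, arXiv:2607.05345.

\bibitem{SY} A. Sly and S. Yang, \emph{Information percolation and cutoff for Potts Glauber dynamics}, arXiv:2608.26259.

\bibitem{Vigoda} E. Vigoda, \emph{Improved bounds for sampling colorings}, J. Math. Phys. \textbf{41} (2000), 1555--1569.

\end{thebibliography}

\end{document}
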